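\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\Set{\mathsf{Set}}
\def\Sq{\mathsf{Sq}}
\def\Span{\mathsf{Span}}
\def\Poly{\mathsf{Poly}}
\def\Cnr{\mathsf{Cnr}}
\def\Ty{\mathsf{Ty}}
\def\cod{\mathsf{cod}}
\def\HU{\textup{(HU)}}
\def\VU{\textup{(VU)}}
\def\HP{\textup{(HP)}}
\def\VP{\textup{(VP)}}
\def\AS{\textup{(A)}}
\newcommand{\tor}{\nrightarrow}

\title{Composing Spans Strictly}
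\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Spans compose by pullback, and do so associatively and unitally only
  up to isomorphism. We ask whether a careful enough choice of
  pullbacks, made if necessary in an equivalent category, can turn
  these isomorphisms into identities. We show that it can just when
  every map of the category is monic. More precisely, there are five
  laws that one might ask of chosen pullbacks, and for every set of
  them we determine the categories in which it can be achieved.

  The obstruction extends to calibrations, $\mathsf{T}$-spans and
  classes of fibrations. It also shows that no choice of pullbacks
  makes Seely's interpretation of dependent type theory strict, unless
  the category is a preorder. In the other direction, every co-crossed
  double category in the sense of Buckley and Garner is equivalent to a
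  strictly crossed one in the sense of Weber, provided that its
  horizontal arrows may be duplicated.
\end{abstract}

\maketitle

\section{Introduction}

One learns early on that pullbacks paste, and soon afterwards that
\emph{chosen} pullbacks do so only up to isomorphism. This is why spans
form a bicategory~\cite{Benabou67} rather than a $2$-category, and why
the categorical semantics of dependent types has a coherence problem.
The usual justification is to look at one construction of pullbacks,
say by ordered pairs, and to watch it fail. This leaves open whether a
cleverer construction would do better. For products, one would: every
category with finite products is equivalent to one in which they are
strictly associative and unital, and Isbell's well-known
argument~\cite[\S VII.1]{MacLane} shows only that the new category
cannot always be skeletal. Our goal is to settle the same question for
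pullbacks.

We came to it through the work of Buckley and Garner~\cite{BG}, who
obtain the double categories of spans, $\mathsf{T}$-spans and
polynomials as composites of distributive laws. Their input is a
\emph{co-crossed} double category, a weak form of the crossed double
categories of Weber~\cite{Weber}. The resulting distributive law has four
constraint cells, which measure the failure of chosen cartesian cells to
be closed under identities and composition in the two directions. If
this failure could be avoided, then Weber's theory would suffice, and
spans would be the composite of an ordinary distributive law between
categories in the sense of Rosebrugh and Wood~\cite{RW}.

The same difficulty has been met elsewhere. In equivariant homotopy
theory, Bohmann and Osorno~\cite{BO} and Guillou and May~\cite{GM} need
a strict $2$-category of spans of finite $G$-sets. Ordering pullbacks
lexicographically gives associativity and one of the unit laws. The other
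fails, and~\cite{GM} repairs it by adjoining new identity $1$-cells. In
type theory, Seely~\cite{Seely} interpreted types as maps, substitution
as pullback, and dependent sum as composition. The mismatch with the
strictness of syntax was resolved by Curien~\cite{Curien},
Hofmann~\cite{Hofmann} and Lumsdaine and Warren~\cite{LW}, in each case
by altering the syntax or the notion of type; see also~\cite{CGH}. Whether
pullbacks could simply be chosen to fit is left undecided in the
introduction of~\cite{CD}, and Streicher~\cite[\S3]{Streicher} records
that even a choice which is functorial in one direction is not known in
general. We show (Corollary~\ref{cor:main}):

\begin{Thm*}
  For a category $\E$ with pullbacks, the following are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)},itemsep=0em]
  \item $\E$ is equivalent to a category with a choice of pullbacks for
    which the bicategory of spans is a strict $2$-category;
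  \item $\E$ is equivalent to a category with a choice of pullbacks
    closed under horizontal and vertical pasting;
  \item every map of $\E$ is monic.
  \end{enumerate}
\end{Thm*}

\noindent So, unlike Isbell's obstruction, this one survives passage to
an equivalent category. It applies to sets, finite sets, groups, vector
spaces and schemes, and to every finitely complete category which is not
a preorder. Its proof is in the spirit of the Eckmann--Hilton argument.
An automorphism $\sigma$ of an object $T$ can be read as a span in two
ways, forwards or backwards. The discrepancy between the two readings is
counted twice by $\sigma \times \sigma$ on $T \times T$, but only once
by its restriction to the diagonal, and this forces $\sigma = 1$. The
converse is proved by labelling objects with integer combinations of
maps in such a way that pullbacks become unique.

Once it is known that one cannot have everything, it is natural to ask
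how much one can have. There are five laws in play: closure of the chosen
squares under horizontal and vertical units, \HU{} and \VU; closure
under horizontal and vertical pasting, \HP{} and \VP; and associativity
of span composition, \AS. We obtain a complete answer
(Theorem~\ref{thm:classification}):

\begin{Thm*}
  Every category with pullbacks is equivalent to one satisfying any
  prescribed triple among
  \[
    \HU\,\VU\,\HP, \qquad \HU\,\VU\,\VP, \qquad
    \AS\,\VU\,\HP, \qquad \AS\,\HU\,\VP.
  \]
  A set of laws contained in none of these triples can be achieved just
  when every map is monic.
\end{Thm*}

\noindent In particular, the lexicographic choice of~\cite{BO,GM} is
best possible, and has an analogue in every category with pullbacks.

We then return to the setting of~\cite{BG}. A calibration can be made
strict just when its neat maps are monic (Theorem~\ref{thm:calib}), and
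the same dichotomy governs $\mathsf{T}$-spans. Yet Weber's notion is not
less general than that of~\cite{BG} in any invariant sense
(Theorem~\ref{thm:coherence}):

\begin{Thm*}
  Every co-crossed double category is identity-on-objects equivalent to
  a strictly crossed one, with an equivalent double category of corners.
\end{Thm*}

\noindent There is no conflict here. The strict replacement contains many
isomorphic copies of each horizontal arrow, and our first theorem says
that these copies cannot be dispensed with.

Our last application is to type theory. Seely's interpretation can be
strict only in a preorder (Corollary~\ref{cor:seely}), and in a
non-degenerate topos even its equations between \emph{types} cannot all
hold (Theorem~\ref{thm:types}). The fault lies in one place only: if sums
are allowed to be isomorphic, rather than equal, to composites, then
everything else can be made strict in an equivalent category, with types
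still being maps (Proposition~\ref{prop:lccc}).

Two limits to our results should be mentioned. First, the obstruction
concerns composition of spans by a choice of pullbacks. It says nothing
against a composition law which inspects the whole of the two spans,
rather than just the cospan along which they meet. Second, for a class of
display maps which is not left-cancellable we give a necessary condition
for strictness (Corollary~\ref{cor:display}), but no characterisation.

\textbf{Overview}. In Section~\ref{sec:laws} we set out the five laws and
relate them to distributive laws. Section~\ref{sec:obstruction} proves
the obstruction, and Section~\ref{sec:labels} its converse.
Section~\ref{sec:three} completes the classification, and
Section~\ref{sec:coherence} proves the coherence theorem for co-crossed
double categories. Sections~\ref{sec:tspans} and~\ref{sec:types} give the
applications. Throughout, categories are small relative to some universe,
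and we assume the axiom of choice.

\section{Chosen pullbacks}\label{sec:laws}

In this section we describe the laws that chosen pullbacks might satisfy,
first directly and then in the language of~\cite{BG}.

\subsection{For categories}

\begin{definition}\label{def:laws}
  A \emph{choice of pullbacks} in a category $\E$ assigns to each cospan
  $(u,f)$ a pullback square
  \begin{equation}\label{eq:square}
    \begin{tikzcd}
      d \arrow{r}{u_f} \arrow[swap]{d}{f_u} & a \arrow{d}{f} \\
      c \arrow[swap]{r}{u} & b\rlap{ .}
    \end{tikzcd}
  \end{equation}
  We call $u$ the \emph{horizontal} leg and $f$ the \emph{vertical} leg,
  and write $d = c \times_b a$, with the horizontal leg first. No relation
  is assumed between the squares assigned to $(u,f)$ and to $(f,u)$. A
  square is \emph{chosen} if it is the one assigned to its own cospan. We
  consider the following laws.
  \begin{itemize}[itemsep=0em,leftmargin=4em]
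  \item[\HU] Commuting squares whose horizontal edges are identities are
    chosen.
  \item[\VU] Commuting squares whose vertical edges are identities are
    chosen.
  \item[\HP] Chosen squares are closed under horizontal pasting.
  \item[\VP] Chosen squares are closed under vertical pasting.
  \item[\AS] For each diagram $a \to b \leftarrow c \to d \leftarrow e$,
    the limit cones $(a \times_b c) \times_d e$ and
    $a \times_b (c \times_d e)$ coincide.
  \end{itemize}
  The choice is \emph{strict} if it satisfies all five.
\end{definition}

Thus \HU{} and \HP{} together say that the choice is a splitting of the
codomain fibration. If spans are composed using the chosen pullbacks, then
the unit constraints of $\Span(\E)$ are identities just when \HU{} and
\VU{} hold, and the associativity constraints are identities just when
\AS{} holds. Transposing all squares exchanges \HU{} with \VU{} and
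\HP{} with \VP, and preserves \AS.

\begin{lemma}\label{lem:basic}
  For any choice of pullbacks:
  \begin{enumerate}[label=\textup{(\roman*)},itemsep=0em]
  \item Suppose \HP{} holds. If a horizontal pasting of two commuting
    squares is chosen, and its right square is chosen, then so is its
    left square. The transposed statement holds under \VP.
  \item \HP{} and \VP{} imply \AS.
  \item \AS{} and \VU{} imply \HP, while \AS{} and \HU{} imply \VP.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), let $L$ and $R$ be the two squares, and let $L'$ be the chosen
  square on the cospan of $L$. Pasting $L$ or $L'$ with $R$ gives the same
  chosen square. So $L$ and $L'$ have the same left edge, and their top
  edges agree after composition with both projections of $R$. Hence
  $L = L'$.

  For (ii), put $P = a \times_b c$ and $Q = c \times_d e$. The cone
  $P \times_c Q$ equals $P \times_d e$ by \HP, and equals $a \times_b Q$
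  by \VP.

  For (iii), \AS{} and \VU{} give the equalities of cones
  $c' \times_c (c \times_b a) = (c' \times_c c) \times_b a = c' \times_b
  a$, which is \HP. The other implication is the transpose.
\end{proof}

It follows that $\Span(\E)$ is a strict $2$-category just when the choice
of pullbacks is strict.

\subsection{For co-crossed double categories}

We follow the conventions of~\cite{BG}. Thus horizontal composition
$\ast$ in a double category $\C$ is weak and is written in diagrammatic
order. We call $\C$ \emph{co-crossed} if $\cod \colon \C_1 \to \C_0$ is
a fibration whose cartesian cells are closed under nullary and binary
horizontal composition. A \emph{choice of lifts} provides a cartesian
cell $\dagger_{u,f}$ of the shape~\eqref{eq:square} for each horizontal
$u \colon c \tor b$ and vertical $f \colon a \to b$.

By~\cite[Proposition~6.3]{BG}, such a choice determines a distributive
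law, whose composite is the \emph{double category of corners} $\Cnr\,\C$.
Its horizontal arrows $a \tor b$ are pairs $(u,f)$ with
$u \colon x \tor a$ horizontal and $f \colon x \to b$ vertical, and the
composite of $(u,f)$ and $(v,g)$ is $(v_f \ast u, gf_v)$. The constraint
cells $\omega_1$, $\omega_2$, $\omega_3$, $\omega_4$ of the distributive
law compare the chosen lifts with, respectively, vertical identities,
horizontal identities, vertical composites and horizontal composites of
chosen lifts. The laws \VU, \HU, \VP, \HP{} make sense for a choice of
lifts, and say in that order that these four cells are identities.

\begin{definition}
  A co-crossed double category with a choice of lifts is \emph{strictly
    crossed} if it is a strict double category and the choice satisfies
  \HU, \VU, \HP{} and \VP.
\end{definition}

This is Weber's notion~\cite[Definition~5.1.1]{Weber}, with fibrations in
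place of opfibrations.

\begin{lemma}\label{lem:cnr}
  Let $\C$ be a strict co-crossed double category with a choice of lifts.
  Then $\Cnr\,\C$ is strict if and only if $\C$ is strictly crossed.
\end{lemma}
\begin{proof}
  The constraints of $\Cnr\,\C$ are assembled from those of $\C$ and from
  $\omega_1, \dots, \omega_4$, as in~\cite[\S4]{BG}. This gives the ``if''
  direction. Conversely, $\omega_1$ and $\omega_2$ occur as unit
  constraints at arrows $(u,1)$ and $(1,f)$. Once these are identities,
  $\omega_3$ and $\omega_4$ occur as the associativity constraints at the
  triples $(1,f)$, $(1,g)$, $(w,1)$ and $(1,f)$, $(v,1)$, $(w,1)$.
\end{proof}

\begin{definition}\label{def:calib}
  A \emph{calibration}~\cite{Benabou75} of a category $\M$ is a wide
  subcategory $\A$, whose maps are called \emph{neat}, such that:
  \begin{enumerate}[label=(R\arabic*),itemsep=0em]
  \item if $q$ and $qp$ are neat, then so is $p$;
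  \item each cospan with neat vertical leg has a pullback with neat left
    edge.
  \end{enumerate}
  Two calibrations are \emph{equivalent} if there is an equivalence
  $\M' \to \M$ restricting to an equivalence $\A' \to \A$.
\end{definition}

This is the faithful case of~\cite[Definition~8.1]{BG}. The commuting
squares of $\M$ with neat vertical edges form a strict co-crossed double
category, whose cartesian cells are the pullback
squares~\cite[Theorem~8.2 and its proof]{BG}. So a choice of lifts is a
choice of pullbacks as in (R2). We call a calibration \emph{strict} if it
admits a choice making this double category strictly crossed. When
$\A = \M = \E$, the double category is $\Sq(\E)$ and we recover
Definition~\ref{def:laws}.

\section{The obstruction}\label{sec:obstruction}

We now show that \HP{} and \VP{} force every map to be monic. We first
treat automorphisms in the presence of the unit laws, and then reduce to
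this case.

\subsection{With units}

With a view to Section~\ref{sec:types}, we assume slightly less than
strictness. Call a choice of pullbacks in $\E$ \emph{nearly strict} if it
satisfies \HU, \VU{} and \HP, and satisfies \VP{} for those pastings whose
right edge is monic.

Given such a choice, there is a category $\Gamma$ with the same objects as
$\E$, whose maps $a \to b$ are the spans
$u \colon a \leftarrow x \to b \colon m$ with $m$ monic. We stress that
these are actual spans, and not isomorphism classes. They compose by chosen
pullback, with the monic leg vertical. The unit laws hold by \HU{} and
\VU. Associativity holds by the proof of Lemma~\ref{lem:basic}(ii), which
for these spans uses \VP{} only for a composite of monomorphisms.

We write $u^*$ for the span $(u,1)$ and $m_!$ for the span $(1,m)$, and
compose in $\Gamma$ in the usual applicative order. Then
$(uv)^* = v^*u^*$ and $(mn)_! = m_!n_!$, the span $(u,m)$ is $m_!u^*$,
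and
\[
  u^*m_! = (m_u)_!\,(u_m)^*.
\]
Call a span \emph{special} if both its legs are invertible. A special span
$j_!i^*$ is invertible in $\Gamma$, and its inverse
$(i^{-1})^*(j^{-1})_!$ is again special. If $m$ is monic then $m^*m_!$ is
special. Finally, for an automorphism $\sigma$ and a special span
$c = j_!i^*$, we have $\sigma_!\,c\,\sigma^* = (\sigma j)_!(\sigma i)^*$,
and so
\begin{equation}\label{eq:rigid}
  \sigma_!\,c\,\sigma^* = c \quad \Longrightarrow \quad \sigma = 1.
\end{equation}

Suppose now that $\E$ has a terminal object, and let $\sigma$ be an
automorphism of an object $T$. Let $K = T \times T$ be the vertex of the
chosen square on the left below, and put $\alpha = \sigma \times 1$ and
$\beta = 1 \times \sigma$. We then have four commuting squares:
\[
  \begin{tikzcd}
    K \arrow{r}{q} \arrow[swap]{d}{p} \arrow[phantom]{dr}{S_0} & T \arrow{d}{t} \\
    T \arrow[swap]{r}{t} & 1
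  \end{tikzcd}
  \qquad
  \begin{tikzcd}
    K \arrow{r}{\alpha} \arrow[swap]{d}{p} \arrow[phantom]{dr}{S_1} & K \arrow{d}{p} \\
    T \arrow[swap]{r}{\sigma} & T
  \end{tikzcd}
  \qquad
  \begin{tikzcd}
    K \arrow{r}{q} \arrow[swap]{d}{\beta} \arrow[phantom]{dr}{S_2} & T \arrow{d}{\sigma} \\
    K \arrow[swap]{r}{q} & T
  \end{tikzcd}
  \qquad
  \begin{tikzcd}
    K \arrow{r}{\alpha} \arrow[swap]{d}{\beta} \arrow[phantom]{dr}{S_3} & K \arrow{d}{\beta} \\
    K \arrow[swap]{r}{\alpha} & K\rlap{ .}
  \end{tikzcd}
\]

\begin{proposition}\label{prop:key}
  If the choice of pullbacks is nearly strict and $S_2$ is chosen, then
  $\sigma = 1$.
\end{proposition}
\begin{proof}
  Pasting $S_1$ to the left of $S_0$ gives $S_0$ again, and pasting $S_3$
  to the left of $S_2$ gives $S_2$ again. So $S_1$ and $S_3$ are chosen, by
  Lemma~\ref{lem:basic}(i). The latter says that
  \begin{equation}\label{eq:commute}
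    \alpha^*\beta_! = \beta_!\alpha^*.
  \end{equation}

  Let $\Delta \colon T \to K$ be the diagonal. Since $\alpha$ is monic, the
  chosen square on $(\alpha, \alpha\Delta)$ has the form of the upper square
  on the left below, for some $j$. Likewise, the chosen square on
  $(\beta\Delta, \beta)$ has the form of the first square on the right, for
  some $k$.
  \[
    \begin{tikzcd}
      \cdot \arrow{r}{j} \arrow[swap]{d}{\Delta j} & T \arrow{d}{\alpha\Delta} \\
      K \arrow{r}{\alpha} \arrow[swap]{d}{p} \arrow[phantom]{dr}{S_1} & K \arrow{d}{p} \\
      T \arrow[swap]{r}{\sigma} & T
    \end{tikzcd}
    \qquad\qquad
    \begin{tikzcd}
      \cdot \arrow{r}{\Delta k} \arrow[swap]{d}{k} &
      K \arrow{r}{q} \arrow[swap]{d}{\beta} \arrow[phantom]{dr}{S_2} & T \arrow{d}{\sigma} \\
      T \arrow[swap]{r}{\beta\Delta} & K \arrow[swap]{r}{q} & T
    \end{tikzcd}
  \]
  Since $p\alpha\Delta = \sigma = q\beta\Delta$, both pastings are squares
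  on the cospan $(\sigma,\sigma)$. Both are chosen: the first because its
  right edge $\sigma$ is monic, and the second by \HP. As
  $p\Delta = 1 = q\Delta$, we obtain $j_!j^* = \sigma^*\sigma_! = k_!k^*$.
  The two unnamed squares therefore say that
  \begin{equation}\label{eq:restrict}
    \alpha^*\alpha_!\,\Delta_! = \Delta_!\,\sigma^*\sigma_!
    \qquad \text{and} \qquad
    \Delta^*\,\beta^*\beta_! = \sigma^*\sigma_!\,\Delta^*.
  \end{equation}

  Now let $c = \Delta^*\Delta_!$, which is special. Using
  $\Delta\sigma = \alpha\beta\Delta = \beta\alpha\Delta$,
  then~\eqref{eq:commute}, then~\eqref{eq:restrict}, we calculate that
  \[
    \sigma^*\,c\,\sigma_!
    = \Delta^*\beta^*\alpha^*\beta_!\alpha_!\Delta_!
    = (\Delta^*\beta^*\beta_!)(\alpha^*\alpha_!\Delta_!)
    = \sigma^*\sigma_!\,c\,\sigma^*\sigma_!\,.
  \]
  Cancelling $\sigma^*$ on the left and $\sigma_!$ on the right gives
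  $c = \sigma_!\,c\,\sigma^*$. So $\sigma = 1$ by~\eqref{eq:rigid}.
\end{proof}

\subsection{Without units}

The unit laws were used heavily above, and one might hope to escape by
giving them up. However, they can be recovered on each slice.

\begin{lemma}\label{lem:units}
  Let $\E$ have a choice of pullbacks satisfying \HP{} and \VP. Then each
  slice $\E/x$ is equivalent to a category with a strict choice of
  pullbacks.
\end{lemma}
\begin{proof}
  Let $H$ be the class of maps $u$ for which the square with horizontal
  edges $u$ and identity vertical edges is chosen. Let $V$ be the
  transposed class, and let $W = H \cap V$. By the pasting laws and
  Lemma~\ref{lem:basic}(i), each of $H$ and $V$ is closed under composition
  and is left-cancellable, in the sense of (R1).

  The top edge of a chosen square lies in $H$. Indeed, pasting the vertical
  identity square on that edge above the chosen square changes nothing, so
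  Lemma~\ref{lem:basic}(i) applies. Likewise, the left edge of a chosen
  square lies in $V$.

  Let $y \cong x$ be the vertex of the chosen square on $(1_x,1_x)$. Some
  map out of $y$ lies in $H$, so $1_y \in H$ by cancellation. For an
  identity map the conditions defining $H$ and $V$ agree, so $1_y \in W$.
  Let $\D$ be the full subcategory of $\E/y$ on the maps in $W$. By
  cancellation, every morphism of $\D$ lies in $W$.

  The category $\D$ is closed under chosen pullbacks. For
  if~\eqref{eq:square} is the chosen square on a cospan in $\D$, then
  $d \to y$ lies in $H$, being $u_f$ followed by $a \to y$, and lies in
  $V$, being $f_u$ followed by $c \to y$. The induced choice in $\D$
  inherits \HP{} and \VP, and satisfies \HU{} and \VU{} because all its maps
  lie in $W$. So it is strict.

  It remains to see that each $g \colon a \to y$ is isomorphic in $\E/y$ to
  an object of $\D$. The top edge $g_1$ of the chosen square on $(g,1_y)$
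  lies in $H$, and is isomorphic to $g$. The chosen square on $(1_y,g_1)$
  has an invertible top edge $j \in H$, and has left edge $g_1j \in V$. As
  $g_1j \in H$ too, this is the required object.
\end{proof}

\begin{theorem}\label{thm:obstruction}
  If a category has a choice of pullbacks satisfying \HP{} and \VP, then all
  of its maps are monic.
\end{theorem}
\begin{proof}
  Let $f \colon a \to x$ be a map of such a category $\E$, and let
  $\D \simeq \E/x$ be as in Lemma~\ref{lem:units}. It has a terminal object
  and a strict choice of pullbacks. For any automorphism $\sigma$ in $\D$,
  pasting $S_2$ above $S_0$ gives $S_0$, so that $S_2$ is chosen by
  Lemma~\ref{lem:basic}(i). Thus $\sigma = 1$ by
  Proposition~\ref{prop:key}.

  So $\E/x$ has no non-identity automorphisms. In particular, the symmetry
  of $a \times_x a$ is the identity. Hence the two projections are equal,
  and $f$ is monic.
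\end{proof}

\section{Strict pullbacks from labellings}\label{sec:labels}

To build good choices of pullbacks, we attach labels to objects so as to
destroy their automorphisms, and then specify the label of a pullback.
This leaves nothing further to choose.

Let $\A$ be a calibration of $\M$. A \emph{labelling} assigns to each object
$x$ a non-empty set $\Lambda(x)$ of \emph{labels}, and to each isomorphism
$i \colon y \to x$ of $\A$ a bijection
$i^* \colon \Lambda(x) \to \Lambda(y)$, functorially in $i$. It is
\emph{rigid} if $\sigma^*\lambda = \lambda$ implies $\sigma = 1$. An
isomorphism of labelled objects is an isomorphism of $\A$ preserving the
labels.

Given a rigid labelling, pick one labelled object in each isomorphism class.
Let $\M_\Lambda$ and $\A_\Lambda$ have these as objects, with \emph{all} the
maps of $\M$ and of $\A$ between them. This calibration is equivalent to the
original one. Moreover, each labelled object is isomorphic to exactly one
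object of $\M_\Lambda$, in exactly one way.

A \emph{rule} assigns a label of $d$ to each pullback square as in (R2) in
which $a$, $b$ and $c$ are labelled, compatibly with isomorphisms of $d$ in
$\A$. Any two such squares on the same cospan differ by an isomorphism of
$\A$, by (R1). Hence each cospan in $\M_\Lambda$ with neat vertical leg has
\emph{exactly one} pullback square obeying the rule, and we take this to be
the chosen one.

\begin{theorem}\label{thm:calib}
  For a calibration $\A$ of $\M$, the following are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)},itemsep=0em]
  \item it is equivalent to a strict calibration;
  \item it is equivalent to one with a choice of lifts satisfying \HP{} and
    \VP;
  \item every neat map is monic in $\M$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Clearly (i) implies (ii). Suppose (ii) holds. Since (iii) is invariant
  under equivalence, we may assume that the given calibration carries the
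  choice. By (R1), $\A/x$ is a full subcategory of $\M/x$, and by (R2) it is
  closed under the chosen pullbacks. So Theorem~\ref{thm:obstruction} applies
  to $\A/x$. It shows that the chosen kernel pair of any neat
  $f \colon a \to x$ has equal projections. As this is also a kernel pair in
  $\M$, we have (iii).

  Now suppose (iii) holds. Let $\mathbb{Z}[x]$ be the free abelian group on
  the set of all maps of $\M$ with domain $x$. Each $n \colon y \to x$
  induces $n^* \colon \mathbb{Z}[x] \to \mathbb{Z}[y]$ by precomposition.
  For $\lambda \in \mathbb{Z}[x]$, let $\deg \lambda$ be the sum of the
  coefficients of the \emph{monic} generators. We call $\lambda$ a label if,
  for every $n \colon y \to x$ in $\M$,
  \begin{equation}\label{eq:degree}
    \deg (n^*\lambda) =
    \begin{cases}
      1 & \text{if $n$ is monic,} \\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
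  The second case is automatic, since $gn$ can be monic only if $n$ is. The
  generator $1_x$ is a label, and labels are preserved by isomorphisms.

  This labelling is rigid. Indeed, if $\sigma^*\lambda = \lambda$, then
  $g \mapsto g\sigma$ permutes the monic generators occurring in $\lambda$,
  preserving their coefficients. These form a finite set, which is non-empty
  as $\deg\lambda = 1$. For monic $g$, we have $g\sigma^k = g$ only when
  $\sigma^k = 1$. So $\sigma$ has finite order $r$, and each orbit has exactly
  $r$ elements. Thus $r$ divides $\deg\lambda = 1$.

  For a square~\eqref{eq:square} with labels $\lambda_a$, $\lambda_b$,
  $\lambda_c$, our rule is given by the Mal'cev operation of an abelian group:
  \begin{equation}\label{eq:rule}
    \lambda_d = f_u^*\lambda_c - (fu_f)^*\lambda_b + u_f^*\lambda_a.
  \end{equation}
  To see that this is a label, let $m \colon z \to d$ be monic. The map $f_u$
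  is neat, and so monic; hence the first term contributes $1$ to
  $\deg(m^*\lambda_d)$. The map $f$ is also monic, so that $fu_fm$ is monic
  just when $u_fm$ is. By~\eqref{eq:degree}, the contributions of the other
  two terms cancel.

  We now check the laws, suppressing the restriction maps. In a horizontal
  identity square, \eqref{eq:rule} reads
  $\lambda_b - \lambda_b + \lambda_a = \lambda_a$, so that the square obeys
  the rule. In a horizontal pasting of squares obeying the rule, with bottom
  edge $c' \to c \to b$, the outer vertex has label
  \[
    \lambda_{c'} - \lambda_c + (\lambda_c - \lambda_b + \lambda_a)
    = \lambda_{c'} - \lambda_b + \lambda_a,
  \]
  so that the pasting obeys the rule too. This proves \HU{} and \HP. Since
  \eqref{eq:rule} is symmetric in $a$ and $c$, the same calculations prove
  \VU{} and \VP. So $\A_\Lambda$ is a strict calibration of $\M_\Lambda$.
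\end{proof}

Taking $\A = \M$, and recalling Lemma~\ref{lem:basic}, we obtain the first
theorem of the introduction.

\begin{corollary}\label{cor:main}
  For a category $\E$ with pullbacks, the following are equivalent: $\E$ is
  equivalent to a category with a strict choice of pullbacks; $\E$ is
  equivalent to a category with a choice satisfying \HP{} and \VP; every map
  of $\E$ is monic.
\end{corollary}

\section{Three laws at a time}\label{sec:three}

We now give two constructions which apply to every category with pullbacks.
The first extends the lexicographic pullbacks of finite $G$-sets
of~\cite{BO} and~\cite[\S1.1]{GM}, with lists of maps in place of linear
orders.

\begin{proposition}\label{prop:lex}
  Every category with pullbacks is equivalent to one with a choice
  satisfying \AS, \VU{} and \HP.
\end{proposition}
\begin{proof}
  Consider finite lists $L = (g_1, \dots, g_n)$ of maps with common domain
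  $x$. Call the entry $g_i$ \emph{redundant} if it equalises every parallel
  pair into $x$ which is equalised by all of $g_1, \dots, g_{i-1}$. Let
  $r(L)$ be the result of deleting all redundant entries.

  Deleting redundant entries does not change which pairs are equalised by an
  initial segment, and so does not change which other entries are redundant.
  Moreover, a redundant entry stays redundant when the list is precomposed
  with a map $h$, or is extended at either end. Writing a dot for
  concatenation, it follows that
  \begin{equation}\label{eq:reduce}
    r(L' \cdot h^*r(L) \cdot L'') = r(L' \cdot h^*L \cdot L'').
  \end{equation}

  Take the labels of $x$ to be the jointly monic lists with no redundant
  entry; one such is $r((1_x))$. Joint monicity makes this labelling rigid. For
  a square~\eqref{eq:square}, take the rule
  \[
    L_d = r(f_u^*L_c \cdot u_f^*L_a).
  \]
  This is a label because $f_u$ and $u_f$ are jointly monic.

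  As $L_c$ is jointly monic, we have $r(L_c \cdot u^*L_b) = L_c$, which gives
  \VU. For \AS, equation~\eqref{eq:reduce} shows that each of the two limit
  cones has as its label the reduction of the concatenated restrictions of
  $L_a$, $L_c$ and $L_e$. So the comparison isomorphism between them preserves
  labels, and is therefore an identity. Finally, \HP{} follows from
  Lemma~\ref{lem:basic}(iii).
\end{proof}

The second construction is a variant of Giraud's left adjoint splitting of a
fibration~\cite[I,~2.4.3]{Giraud}, in which the formal pullbacks are added as
objects of the base. It may well be folklore, but we know of no reference.

\begin{proposition}\label{prop:split}
  Every category $\E$ with pullbacks is equivalent to a category $\E'$ with a
  choice satisfying \HU, \VU{} and \HP.
\end{proposition}
\begin{proof}
  We build categories $\E = \E_0 \subseteq \E_1 \subseteq \cdots$. Each object
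  of $\E_n$ lies over an object of $\E$, and the maps between two objects are
  the maps of $\E$ between the objects beneath them. Each object not in $\E_0$
  will have one \emph{marked} map out of it, specified when the object is
  created. We call a map \emph{generic} if it is neither marked nor an identity.

  To obtain $\E_{n+1}$, consider each cospan $(u,f)$ in $\E_n$, not considered
  at an earlier stage, in which $f$ is generic and $u$ is not an identity. Adjoin
  a new object lying over a pullback of $u$ and $f$, so obtaining a pullback
  square $S(u,f)$, and mark its left edge. Let $\E'$ be the union of the $\E_n$;
  it is equivalent to $\E$. For generic $f$, let $S(1,f)$ be the horizontal
  identity square on $f$.

  Each non-identity map $g$ of $\E'$ is now the left edge of $S(u,f)$ for exactly
  one pair $(u,f)$ with $f$ generic, and these left edges are never identities.
  For such a $g$, define the chosen square on $(v,g)$ to be the unique square
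  whose pasting with $S(u,f)$ is $S(uv,f)$. Define the chosen square on $(v,1)$ to
  be the vertical identity square, so that \VU{} holds. Taking $v = 1$ gives \HU.
  Finally, the left edge of the chosen square on $(v,g)$ corresponds to the pair
  $(uv,f)$, and so \HP{} follows from $(uv)v' = u(vv')$.
\end{proof}

\begin{theorem}\label{thm:classification}
  Let $S$ be a set of laws from Definition~\ref{def:laws}, and let $\E$ be a
  category with pullbacks. Then $\E$ is equivalent to a category with a choice of
  pullbacks satisfying $S$ if and only if either every map of $\E$ is monic, or $S$
  is contained in one of
  \[
    \{\HU,\VU,\HP\}, \quad \{\HU,\VU,\VP\}, \quad
    \{\AS,\VU,\HP\}, \quad \{\AS,\HU,\VP\}.
  \]
\end{theorem}
\begin{proof}
  Sufficiency follows from Corollary~\ref{cor:main}, and from
  Propositions~\ref{prop:lex} and~\ref{prop:split} together with their transposes.

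  For necessity, suppose that $S$ lies in none of the four triples. If $S$ does not
  contain \AS, then it contains both \HP{} and \VP. If $S$ contains \AS, then it
  contains one of \HU{} and \VP, and also one of \VU{} and \HP. By
  Lemma~\ref{lem:basic}(iii), it then implies both \HP{} and \VP. In either case,
  Theorem~\ref{thm:obstruction} shows that every map is monic.
\end{proof}

For sets, the passage to an equivalent category in Proposition~\ref{prop:split} is
not needed.

\begin{corollary}
  The codomain fibration of the category $\Set$ of sets in a Grothendieck universe
  admits a splitting. No splitting is closed under vertical pasting.
\end{corollary}
\begin{proof}
  Let $\kappa$ be the cardinality of the universe, and form $\E'$ from $\Set$ as
  above; it has $\kappa$ objects. Let $\E''$ be the full subcategory on the non-empty
  objects and a single empty one. Choose non-empty pullbacks in $\E''$ as in $\E'$.
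  The empty ones are unique, so that \HU{} and \HP{} still hold. In both $\E''$ and
  $\Set$ there is one empty object, and every other isomorphism class has $\kappa$
  elements. These equivalent categories are therefore isomorphic. The second claim is
  Theorem~\ref{thm:obstruction}.
\end{proof}

\section{Coherence for co-crossed double categories}\label{sec:coherence}

So far we have allowed objects to be duplicated, but have kept the horizontal
arrows between them fixed. If these may be duplicated too, the obstruction
disappears. The proof combines Giraud's splitting with the strictification of
double categories by paths~\cite[\S7]{GP}. For $\Sq(\E)$, the resulting horizontal
arrows resemble the telescopes of a contextual category~\cite{Cartmell}.

\begin{theorem}\label{thm:coherence}
  For each co-crossed double category $\C$, there is a strictly crossed double category
  $\C^\sharp$ with the same vertical category, and there are identity-on-objects
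  equivalences $\C^\sharp \simeq \C$ and $\Cnr\,\C^\sharp \simeq \Cnr\,\C$.
\end{theorem}
\begin{proof}
  Choose lifts in $\C$ satisfying \VU. A \emph{letter} is a pair $\ell = (u,k)$, with
  $u \colon c \tor b$ horizontal and $k \colon a \to b$ vertical. Its \emph{value} is
  $u_k \colon d \tor a$, and we view $\ell$ as going from $d$ to $a$. A \emph{word} $w$
  is a possibly empty path of letters, and its value $|w|$ is the left-bracketed
  composite of their values.

  Let the horizontal arrows of $\C^\sharp$ be the words, and let its cells $w \to w'$ be
  the cells $|w| \to |w'|$ of $\C$. Words compose by concatenation. Cells compose
  horizontally as in $\C$, conjugated by the canonical rebracketing isomorphisms. By
  coherence for bicategories, $\C^\sharp$ is a strict double category and evaluation is a
  pseudo double functor $\C^\sharp \to \C$. It is the identity on $\C_0$ and fully faithful
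  on cells, and it is surjective on horizontal arrows since $(u,1)$ has value $u$. So it is
  an identity-on-objects equivalence, and a cell of $\C^\sharp$ is cartesian just when its
  value is.

  We now choose lifts in $\C^\sharp$. Given a letter $\ell = (u,k)$ and a vertical arrow
  $h \colon a' \to a$, put $\ell_h = (u,kh)$. Let
  $\chi_{\ell,h} \colon \ell_h \to \ell$ be the unique cell with right edge $h$ satisfying
  \[
    \dagger_{u,k} \circ \chi_{\ell,h} = \dagger_{u,kh}.
  \]
  It is cartesian because the other two cells are, and by uniqueness we have
  \begin{equation}\label{eq:chi}
    \chi_{\ell,1} = 1 \qquad \text{and} \qquad
    \chi_{\ell,hh'} = \chi_{\ell,h} \circ \chi_{\ell_h,h'}.
  \end{equation}
  For the empty word, let the lift at $h$ be the horizontal identity on $h$. For longer words,
  define recursively $\chi_{w\ell,h} = \chi_{w,h'} \ast \chi_{\ell,h}$, where $h'$ is the left
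  edge of $\chi_{\ell,h}$.

  These cells are cartesian because $\C$ is co-crossed. They satisfy \HU{} and \HP{} by
  construction. They satisfy \VU{} and \VP{} by induction on the length of the word,
  using~\eqref{eq:chi} and the interchange law. So $\C^\sharp$ is strictly crossed.

  Finally, $(w,f) \mapsto (|w|,f)$ defines a map $\Cnr\,\C^\sharp \to \Cnr\,\C$ which is the
  identity on $\C_0$, fully faithful on cells and surjective on horizontal arrows. Since
  evaluation preserves cartesian cells, this map preserves horizontal composition up to the
  comparison isomorphisms between cartesian lifts. These are globular in $\Cnr\,\C$, and are
  natural and coherent by their uniqueness. So we again have an identity-on-objects equivalence.
\end{proof}

\begin{remark}
  Let $\D$ be strictly crossed, with an identity-on-objects equivalence to $\Sq(\E)$ which is the
  identity on vertical arrows. If every invertible globular cell of $\D$ is an identity, then this
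  equivalence is bijective on horizontal arrows, and so is an isomorphism. By
  Theorem~\ref{thm:obstruction}, every map of $\E$ is then monic. In all other cases, the
  duplication of horizontal arrows in $\C^\sharp$ is unavoidable.
\end{remark}

\section{First application: \texorpdfstring{$\mathsf{T}$}{T}-spans and polynomials}\label{sec:tspans}

Let $\mathsf{T}$ be a cartesian monad on a category $\E$ with pullbacks. By~\cite[Theorems~7.3
and~8.6]{BG}, the free functor $\E \to \E_\mathsf{T}$ into the Kleisli category is a calibration,
whose double category of corners is that of $\mathsf{T}$-spans. This functor is faithful, so that
Definition~\ref{def:calib} applies. Indeed, $\eta_x$ is a pullback of the split monomorphism
$\eta_{Tx}$, and so is monic.

\begin{corollary}
  The pair $(\E,\mathsf{T})$ is equivalent to one for which some choice of lifts makes the double
  category of $\mathsf{T}$-spans strict if and only if every map of $\E$ is monic.
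\end{corollary}
\begin{proof}
  If $f$ is monic then so is $Tf$, since $T$ preserves pullbacks, and this says that $f$ is monic in
  $\E_\mathsf{T}$. The converse holds by faithfulness. Now apply Lemma~\ref{lem:cnr} and
  Theorem~\ref{thm:calib}. Note here that a calibration equivalent to $\E \to \E_\mathsf{T}$ is an
  identity-on-objects left adjoint, and so is the Kleisli inclusion of the transported monad.
\end{proof}

\begin{example}
  Let $\E$ be locally cartesian closed with a terminal object, and suppose that pullbacks and dependent
  products along identities are chosen to be trivial. Then polynomials whose middle map is an identity
  compose exactly as spans do. So $\Poly(\E)$ can be strict only if every map is monic, which is to say,
  only if $\E$ is a preorder.

  On the other hand, $\Poly(\E)$ is equivalent to a double category of
  corners~\cite[Proposition~10.3]{BG}. By Theorem~\ref{thm:coherence}, it is therefore always
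  \emph{equivalent} to the composite of a strict distributive law. The same holds for $\mathsf{T}$-spans.
\end{example}

\begin{example}
  The category of finite $G$-sets has maps which are not monic. So no choice of pullbacks, in any model of
  this category, makes spans into a strict $2$-category. The failure of one unit law noted
  in~\cite[\S1.1]{GM} is thus not a defect of the lexicographic order. Dually, no choice of pushouts makes
  cospans of finite sets compose strictly.
\end{example}

\section{Second application: dependent types}\label{sec:types}

Let $\E$ have finite limits and a choice of pullbacks. In Seely's interpretation~\cite{Seely}, a type in
context $b$ is a map $f \colon a \to b$, and its substitution along $u$ is $f_u$. Functoriality of
substitution is then \HU{} and \HP. The unit type is an identity map, and its stability under substitution is
\VU. The dependent sum of $f$ and $g \colon e \to a$ is the composite $fg$, with the identity of $e$ as the
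pairing map.

Strict stability of sums, in the sense of~\cite{LW}, has two parts. The first is the equation of types
\begin{equation}\label{eq:types}
  (fg)_u = f_u \circ g_{u_f}.
\end{equation}
The second is the stability of the pairing map, which here says that the corresponding top edges agree. Together
they are precisely \VP. Since a category with a terminal object in which all maps are monic is a preorder,
Theorem~\ref{thm:obstruction} gives:

\begin{corollary}\label{cor:seely}
  If $\E$ is not a preorder, then there is no choice of pullbacks for which substitution is strictly functorial and
  the dependent sums given by composition are strictly stable.
\end{corollary}

One might hope to save the situation by interpreting pairing in some other way. In the examples of most interest,
this does not help.

\begin{theorem}\label{thm:types}
  Let $\E$ be an extensive category with finite limits in which $0 \not\cong 1$; for example, a non-degenerate topos.
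  No choice of pullbacks in $\E$ satisfies \HU, \VU, \HP{} and~\eqref{eq:types}.
\end{theorem}
\begin{proof}
  Suppose given such a choice. If $fg$ is monic, then a square on the cospan $(u,fg)$ is determined by its left edge. So
  \eqref{eq:types} makes the choice nearly strict, and we may use the category $\Gamma$ and the notation of
  Section~\ref{sec:obstruction}. Take $T = 1+1$, and let $\sigma \neq 1$ exchange the summands. By
  Proposition~\ref{prop:key}, we will have a contradiction once we show that $S_2$ is chosen.

  Let the chosen square on $(q,\sigma)$ have left edge $\gamma$ and top edge $\tau$, so that $q\gamma = \sigma\tau$. Applying
  \eqref{eq:types} to $t\sigma = t$ gives $p\gamma = p$. Thus $\gamma$ is an automorphism of $K$ over $T$, and it suffices to
  show that $\gamma = \beta$.

  Now $K$ is the coproduct of the two fibres $s \colon T \to K$ of $p$, where $qs = 1$. So we need only show that $\gamma$ acts as
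  $\sigma$ on each fibre. Fix one of them. By extensivity, there is a complemented subobject $U$ of $1$ such that $\gamma$ acts on this
  fibre as the identity over $U$, and as $\sigma$ over its complement. Let $m \colon U \times T \to T$ be the projection, and put
  $w = sm$ and $\rho = 1_U \times \sigma$. Then $m$ and $w$ are monic, and
  \[
    \gamma w = w, \qquad qw = m, \qquad \sigma m = m\rho.
  \]

  Let $j$ be the left edge of the chosen square on $(w,\gamma)$. Its top edge is $\gamma^{-1}wj = wj$, so that
  $w^*\gamma_! = j_!j^*w^*$. Composing with $w_!$ gives $w^*w_! = j_!j^*\,w^*w_!$. As $w^*w_!$ is invertible, we have $j = 1$, and so
  $w^*\gamma_! = w^*$. Since $\tau w = \sigma^{-1}q\gamma w = m\rho$, it follows that
  \[
    m^*\sigma_! = w^*q^*\sigma_! = w^*\gamma_!\tau^* = (\tau w)^* = \rho^*m^*.
  \]
  Composing with $m_!$ gives $c\,\rho_! = \rho^*c$, where $c = m^*m_!$ is special. As $\rho^2 = 1$, this rearranges to
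  $\rho_!\,c^{-1}\rho^* = c^{-1}$, whence $\rho = 1$ by~\eqref{eq:rigid}. Since coproducts are disjoint, $U$ is initial, as required.
\end{proof}

The identification of sums with composites is the only part of the interpretation which must be given up. To see this, we apply the local
universes method of~\cite{LW} to the splitting of Proposition~\ref{prop:split}.

\begin{proposition}\label{prop:lccc}
  Every locally cartesian closed category with a terminal object is equivalent to one whose codomain fibration is split, and carries strictly
  stable unit types, dependent sums, dependent products and extensional identity types.
\end{proposition}
\begin{proof}
  Take $\E'$ as in Proposition~\ref{prop:split}, and let $\Ty(c)$ be the set of maps into $c$, made into a presheaf by the splitting. Count the
  identity of one terminal object as an extra generic map. Then $\Ty$ is the coproduct, over all generic maps $f_0 \colon a_0 \to b_0$, of the
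  representables $\E'(-,b_0)$. Identity maps provide stable unit types.

  The input to a dependent sum or product is an element of the presheaf of composable pairs $(f,g)$. This presheaf has one summand for each pair of
  generic maps $f_0 \colon a_0 \to b_0$ and $g_0 \colon a_1 \to b_1$. An element of that summand at $c$ is a map $c \to b_0$ together with a map
  $c \times_{b_0} a_0 \to b_1$, and so the summand is represented by $\Pi_{f_0}(a_0 \times b_1)$. Similarly, the input to an identity type is a map
  with two sections, and the presheaf of these has summands represented by the objects $a_0 \times_{b_0} a_0$.

  Choose each type former, with its structure maps, at the universal element of each summand, and define it at all other elements by chosen pullback.
  The results have the required universal properties because sums, products and equalisers are preserved by pullback up to canonical isomorphism. They
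  are strictly stable by \HU{} and \HP.
\end{proof}

Finally, we turn to intensional type theory, where only some maps are types. By a class of \emph{display maps} in $\M$ we mean one which contains the
isomorphisms and is closed under composition, and whose members have pullbacks along all maps, these being again display maps.

\begin{corollary}\label{cor:display}
  Suppose that pullbacks of display maps can be chosen so as to satisfy \HP{} and \VP. Then every display map whose diagonal is a display map is monic.
\end{corollary}
\begin{proof}
  Let $W$ be the class of display maps $f$ whose diagonal $\Delta_f$ is a display map. It contains the isomorphisms. It is stable under pullback, since the
  diagonal of a pullback of $f$ is a pullback of $\Delta_f$. It is closed under composition, since $\Delta_{fg}$ is $\Delta_g$ followed by a pullback of
  $\Delta_f$.

  If $f \in W$, then $\Delta_f \in W$ too, as its own diagonal is invertible. If also $fg \in W$, then $g$ is a pullback of $\Delta_f$ followed by a pullback of
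  $fg$, and so lies in $W$. Thus $W$ is a calibration. The given choice restricts to it, and Theorem~\ref{thm:calib} applies.
\end{proof}

\begin{example}
  The map $1+1 \to 1$ and its diagonal are Kan fibrations of simplicial sets, isofibrations of groupoids, and Serre fibrations of spaces. So in none of these
  settings, nor in any equivalent one, can pullbacks of fibrations be chosen so as to paste strictly in both directions.
\end{example}

\begin{example}
  The hypothesis on the diagonal cannot be removed, and so neither can (R1) be removed from Theorem~\ref{thm:calib}. Let $\M$ be the opposite of the category of
  finite sets, with the injections as display maps; this is the category of contexts for a single sort. The display map given by $\emptyset \to 1$ is not monic
  in $\M$.

  Label a finite set $X$ by an element of the free group on $X$ in which each generator has exponent sum $1$. This labelling is rigid, since every generator occurs
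  in the reduced word. For the pushout $D$ of an injection $B \to A$ along a map $B \to C$, take the rule $\lambda_D = \lambda_C\lambda_B^{-1}\lambda_A$, where each
  word is replaced by its image in the free group on $D$. Each element of $D = C + (A \setminus B)$ again has exponent sum $1$.

  The construction of Section~\ref{sec:labels} applies, as all isomorphisms are display maps. The cancellations which follow~\eqref{eq:rule} involve only adjacent
  terms, and so remain valid here. We therefore obtain an equivalent category in which pullbacks of display maps satisfy \HU, \VU, \HP{} and \VP.
\end{example}

\end{document}
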